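\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\fN}{\mathfrak N}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title[The reduced $C_2$-equivariant stable stems]
{A short computation of the reduced ring of the $C_2$-equivariant stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belmont, Xu and Zhang describing
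$\pi_\star^{C_2}$ modulo nilpotent elements. The proof is integral and uses no
equivariant or motivic spectral sequence. It does not assume Landweber's theorem
on fixed point degrees, which is reproved along the way. We also supply the
product relations needed to complete the presentation.
\end{abstract}

\maketitle

\section{Introduction}

By Nishida's theorem, a stable map of spheres is nilpotent unless it has a nonzero
degree. A $C_2$-equivariant stable map has two chances to have a degree, one on
underlying spheres and one on fixed points. To compute the $RO(C_2)$-graded stable
stems $\pi_\star^{C_2}$ modulo the ideal $\fN$ generated by nilpotent elements is
to decide which degrees occur.

Belmont, Xu and Zhang \cite{BXZ} described this reduced ring, which had also been
studied by Crabb \cite{Crabb}. They find the underlying degrees with the
$\R$-motivic and $C_2$-equivariant Adams spectral sequences, and then pass from
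completed to integral groups. For the fixed point degrees, which are the harder
half, they quote a theorem conjectured by Bredon \cite{Bredon} and proved by
Landweber \cite{L}. That theorem has several later proofs. It follows by
\cite{BG} from the root invariants of $2^k$, which Mahowald and Ravenel \cite{MR}
found by analyzing stunted projective spaces. Guillou and Isaksen \cite{GI} derive
it from the $C_2$-equivariant Adams spectral sequence, and Balderrama, Hou and
Zhang \cite{BHZ} from an equivariant Adams conjecture.

Our proof treats both halves with classical tools. The underlying degrees come from
the transfer and Smith's theorem. The fixed point degrees are twice the orders of
the Kahn--Priddy maps $\RP^m\to S^0$. We bound these orders from above, for two
residues of $m$ modulo $8$, by the ordinary Adams vanishing line, and from below,
for two other residues, by real $K$-theory. Multiplication by the Euler class and
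the Hopf map then forces all eight values. No differential, hidden extension or
Toda bracket has to be computed.

The individual ideas have precedents. Proposition \ref{prop:nil} is a standard
special case of equivariant nilpotence \cite{I,BGH}. The exact sequence in Lemma
\ref{lem:order} goes back to Bredon and Landweber; see also \cite[\S2.1]{BHZ}.
The orders of Kahn--Priddy maps and their detection in $KO$-theory are classical
(see Mukai \cite{Mukai}), and Lemma \ref{lem:upper} also follows from Toda's
computation of the stable order of $\RP^{2k}$ \cite{Toda}. Guillou and Isaksen
likewise pair a vanishing line with real $K$-theory, both in equivariant form.
What we offer is a short route through these ideas. None of the results mentioned
in this paragraph or the literature survey above is assumed.

\subsection{Main theorems}
The classes $\rho$, $\eta$ and $\omega_n$ are defined in Section
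\ref{sec:elements}. For $i\geq1$ put
\[
n(i)=\begin{cases}
4t-1 & i=8t,\\
4t & i=8t+j,\quad 1\leq j\leq 4,\\
4t+j-4 & i=8t+j,\quad 5\leq j\leq 7.
\end{cases}
\]

\begin{theorem}\label{thm:additive}
The group $\pi_\star^{C_2}/\fN$ is free abelian, with basis
\begin{align*}
&\rho^i &&\text{in degree $(-i,-i)$, for $i\geq0$,}\\
&\omega_n &&\text{in degree $(0,-2n)$, for $n\in\Z$,}\\
&x_i=\eta^i/2^{n(i)} &&\text{in degree $(i,i)$, for $i\geq1$.}
\end{align*}
Thus $\eta^i$ is uniquely divisible by $2^{n(i)}$ and is not divisible by
$2^{n(i)+1}$. The class $\omega_0=[C_2/e]$ multiplies each $\omega_n$ by $2$, and
annihilates $\rho^i$ and $x_i$ for $i\geq1$.
\end{theorem}

\begin{theorem}\label{thm:ring}
Let $I=\{i\geq1: i\equiv\pm1 \pmod 8\}$. Then $\pi_\star^{C_2}/\fN$ is the
commutative ring with generators $\rho$, $\omega_n$ $(n\in\Z)$ and $x_i$
$(i\in I)$, where $x_1=\eta$, and the following relations, for $m,n\in\Z$ and
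$i,j\in I$.
\begin{enumerate}
\item $2=\omega_0+\rho\eta$.
\item $\omega_m\omega_n=2\omega_{m+n}$.
\item $\eta^3x_i=\rho^3x_{i+6}$ if $i\equiv1\pmod 8$, and
      $\eta x_i=\rho x_{i+2}$ if $i\equiv7\pmod 8$.
\item $\rho\,\omega_n=x_i\,\omega_n=0$.
\item $x_ix_j=\eta x_{i+j-1}$ if $i\equiv j\equiv1\pmod 8$, and
      $x_ix_j=\rho x_{i+j+1}$ otherwise.
\end{enumerate}
\end{theorem}

These are the main theorems of \cite{BXZ}, except that (5) is not listed in the
version cited. It is needed when the $x_i$ are read as abstract generators rather
than as fractions; see Remark \ref{rem:five}. We also recover the rational
statement of \cite{BXZ}.

\begin{corollary}\label{cor:rational}
The ring $\pi_\star^{C_2}(\mathbb S_\Q)=\pi_\star^{C_2}\otimes\Q$ is the quotient
of $\Q[\rho,\eta,\omega_1,\omega_{-1}]$ by the relations
\[
\omega_1\omega_{-1}=4-2\rho\eta,\qquad
\rho\,\omega_{\pm1}=\eta\,\omega_{\pm1}=0,\qquad
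\rho(2-\rho\eta)=\eta(2-\rho\eta)=0.
\]
\end{corollary}

\subsection{Notation}
We write $\sigma$ for the sign representation and
$\pi^{C_2}_{s,w}=[S^{(s-w)+w\sigma},S^0]^{C_2}$, with \emph{stem} $s$,
\emph{weight} $w$ and \emph{coweight} $s-w$. The classical stable stems are
$\pi_*$, and $\pi^0$ is reduced stable cohomotopy. The underlying and geometric
fixed point homomorphisms are
\[
\Phi^e\colon\pi_{s,w}^{C_2}\to\pi_s,\qquad
\Phi^{C_2}\colon\pi_{s,w}^{C_2}\to\pi_{s-w}.
\]

\subsection{Organization}
Section \ref{sec:prelim} lists what we assume and embeds the reduced ring in a
product of two Laurent polynomial rings. Sections \ref{sec:stem} and
\ref{sec:coweight} find the image in stem $0$ and in coweight $0$. The main
theorems follow in Section \ref{sec:proofs}, and Section \ref{sec:remarks}
contains two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Prior results}
For $k\neq0$ the group $\pi_k$ is finite \cite{Serre} and its elements are
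nilpotent \cite{Nishida}. If a finite $C_2$-CW complex is $\F_2$-acyclic, then so
is its fixed point set \cite{Smith}. We also use two non-equivariant theorems of
Adams.

\begin{theorem}[{\cite[Theorem 7.4]{AdamsVF}}]\label{thm:KO}
Let $L$ be the tautological line bundle on $\RP^m$. The order of $1-L$ in
$\widetilde{KO}{}^0(\RP^m)$ is $2^{\phi(m)}$, where $\phi(m)$ counts the integers
$1\leq k\leq m$ with $k\equiv0,1,2,4\pmod 8$.
\end{theorem}

\begin{theorem}[Vanishing theorem \cite{AdamsPer}]\label{thm:vanishing}
Let $M$ be a module over the mod $2$ Steenrod algebra $A$ which is zero in degrees
below $l$ and free over the exterior algebra $A(0)$ on $\mathrm{Sq}^1$. Then
$\Ext_A^{f,t}(M,\F_2)=0$ for $t-f<l+v(f)$, where $v$ is the increasing function
\[
v(4q)=8q,\quad v(4q+1)=8q+1,\quad v(4q+2)=8q+2,\quad v(4q+3)=8q+4.
\]
\end{theorem}

\subsection{Some elements of $\pi_\star^{C_2}$}\label{sec:elements}
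Let $\rho\in\pi^{C_2}_{-1,-1}$ be the inclusion $S^0\to S^\sigma$, so that
$\Phi^e\rho=0$ and $\Phi^{C_2}\rho=1$. From equivariant stable homotopy theory we
need only the following foundational facts \cite{Segal,LMS}.

\begin{itemize}
\item[(F1)] The ring $\pi_{0,0}^{C_2}$ is the Burnside ring, with $\Z$-basis $1$
and $[C_2/e]$. It is central, and homogeneous elements of $\pi_\star^{C_2}$
commute up to its units. The map $\Phi^{C_2}$ is multiplicative. The map $\Phi^e$
is multiplicative up to a sign, which is $+1$ when the weights are even.

\item[(F2)] For $i\geq1$ there is a cofiber sequence
$S(i\sigma)_+\to S^0\xrightarrow{\rho^i}S^{i\sigma}$. The case $i=1$ shows that a
homogeneous element killed by $\Phi^e$ is a multiple of $\rho$. Since $C_2$ acts
freely on the unit sphere $S(i\sigma)$, we have
$[S(i\sigma)_+,S^0]^{C_2}\cong\pi^0(\RP^{i-1}_+)$, compatibly as $i$ varies.

\item[(F3)] A homogeneous element killed by $\Phi^{C_2}$ is annihilated by a power
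of $\rho$.

\item[(F4)] The transfer $\tr_w\colon\pi_s\to\pi^{C_2}_{s,w}$ satisfies
\[
\Phi^e\tr_w(y)=(1+(-1)^w)y,\qquad \Phi^{C_2}\tr_w(y)=0,\qquad
\tr_w(\Phi^ex)=[C_2/e]\,x .
\]
\end{itemize}

For $n\in\Z$ we set
\[
\omega_n=\tr_{-2n}(1)\in\pi^{C_2}_{0,-2n}.
\]
Then $\Phi^e\omega_n=2$, $\Phi^{C_2}\omega_n=0$ and $\omega_0=[C_2/e]$.
The Hopf map $S(\mathbb C^2)\to\mathbb CP^1$ commutes with complex conjugation and
restricts to a double cover of circles on fixed points. Let $\eta\in\pi_{1,1}^{C_2}$
be its class, with the sign chosen so that $\Phi^{C_2}\eta=2$. By Proposition
\ref{prop:nil} below, these degrees determine $\omega_n$ and $\eta$ modulo $\fN$,
so our classes agree with those of \cite{BXZ}.

Finally, put $\lambda=2-[C_2/e]$. By (F1), the kernel of $\Phi^e$ on
$\pi_{0,0}^{C_2}$ is $\Z\lambda$. Since $\Phi^{C_2}\lambda=2$, it follows that
$\rho\eta=\lambda$.

\subsection{The degree homomorphism}
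Let $d_e$ and $d_{C_2}$ be the composites of $\Phi^e$ and $\Phi^{C_2}$ with the
ring map $\pi_*\to\pi_0=\Z$. Then $d_e$ vanishes outside stem $0$, and $d_{C_2}$
vanishes outside coweight $0$. A map representing $x\in\pi_{0,w}^{C_2}$ commutes
with the involutions of its source and target, whose degrees differ by the factor
$(-1)^w$. Hence $d_e(x)=(-1)^wd_e(x)$, and $d_e$ also vanishes in odd weight.
By (F1) we get a map of bigraded rings
\[
\deg\colon\pi_\star^{C_2}\to\Z[u^{\pm1}]\times\Z[r^{\pm1}],\qquad
\deg x=\bigl(d_e(x)\,u^{-w/2},\ d_{C_2}(x)\,r^{-w}\bigr),
\]
where $x$ has weight $w$, $|u|=(0,-2)$ and $|r|=(-1,-1)$.

\begin{proposition}\label{prop:nil}
The kernel of $\deg$ is $\fN$.
\end{proposition}

\begin{proof}
The target is reduced, so the kernel contains $\fN$. Conversely, the kernel is a
homogeneous ideal; let $x$ be a homogeneous element of it. By Nishida's theorem
some power $z$ of $x$ has $\Phi^ez=0$ and $\Phi^{C_2}z=0$. By (F2) and (F3),
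$z=\rho y$ and $\rho^Nz=0$ for some $y$ and $N$. So $z^{N+1}$ is a unit multiple
of $y^N\rho^Nz=0$.
\end{proof}

\section{Degrees in stem 0}\label{sec:stem}

\begin{proposition}\label{prop:stem}
For $n\neq0$ we have $d_e(\pi^{C_2}_{0,-2n})=2\Z$.
\end{proposition}

\begin{proof}
The class $\omega_n$ realizes $2$. Represent an arbitrary class by an equivariant
cellular map $h\colon S^V\to S^W$ with $\dim V=\dim W$. If $h$ has odd degree, its
mapping cone is $\F_2$-acyclic. By Smith's theorem so is the fixed point set of
that cone, which is the cone of $h^{C_2}$. This is impossible, because $h^{C_2}$
is a map between spheres whose dimensions differ by $2n\neq0$.
\end{proof}

\section{Degrees in coweight 0}\label{sec:coweight}

For $i\geq1$ define $g(i)\geq0$ by $d_{C_2}(\pi_{i,i}^{C_2})=g(i)\Z$.
Multiplication by $\rho$ and by $\eta$ gives
\begin{equation}\label{eq:step}
g(i)\mid g(i+1)\qquad\text{and}\qquad g(i+1)\mid 2g(i).
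\end{equation}

Let $\lambda_m$ be the image of $\lambda$ under the map
$\pi_{0,0}^{C_2}\to\pi^0(\RP^m_+)$ of (F2). Its restriction to a point is
$\Phi^e\lambda=0$, so it lies in the summand $\pi^0(\RP^m)$. Up to sign it is the
Kahn--Priddy map $\RP^m\to S^0$.

\begin{lemma}\label{lem:order}
For $i\geq1$ we have $g(i)\Z=\{2a: a\in\Z,\ a\lambda_{i-1}=0\}$.
\end{lemma}

\begin{proof}
By (F2) there is an exact sequence
\[
\pi_{i,i}^{C_2}\xrightarrow{\ \rho^i\ }\pi_{0,0}^{C_2}\longrightarrow
\pi^0(\RP^{i-1}_+).
\]
For $x\in\pi_{i,i}^{C_2}$ we have $\Phi^e(\rho^ix)=0$. So $\rho^ix=a\lambda$ for
an integer $a$, and $d_{C_2}(x)=2a$. By exactness, the integers $a$ that arise
are those with $a\lambda_{i-1}=0$.
\end{proof}

\begin{lemma}\label{lem:upper}
For $t\geq0$ we have $g(8t+1)\mid2^{4t+1}$ and $g(8t+7)\mid2^{4t+4}$.
\end{lemma}

\begin{proof}
The claim is that $g(2k-1)\mid 2^k$ when $k\geq1$ and $k\equiv0,1\pmod4$. By Lemma
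\ref{lem:order} we must show that $2^{k-1}\lambda_{2k-2}=0$. This is trivial for
$k=1$, so let $k>1$.

Let $X$ be the Spanier--Whitehead dual of $\RP^{2k-2}$, so that
$\lambda_{2k-2}\in\pi_0X$. It has one cell in each dimension from $2-2k$ to $-1$,
and these are joined in pairs by maps of degree $2$. Hence $H^*(X;\F_2)$ is free
over $A(0)$, and $\pi_0X$ is a finite $2$-group, to which the classical mod $2$
Adams spectral sequence converges. For $f\geq k$ we have
$v(f)\geq v(k)\geq2k-1$. So Theorem \ref{thm:vanishing}, with $l=2-2k$, shows
that the $E_2$-page is zero in stem $0$ and filtrations $f\geq k$. Thus every
element of $\pi_0X$ of Adams filtration at least $k$ is zero.

Since $H^0(X;\F_2)=0$, the class $\lambda_{2k-2}$ has filtration at least $1$.
Multiplication by $2$ raises filtration, so $2^{k-1}\lambda_{2k-2}=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $2^{4t+1}\mid g(8t)$ for $t\geq1$, and $2^{4t+4}\mid g(8t+4)$ for
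$t\geq0$.
\end{lemma}

\begin{proof}
Let $i$ be a positive multiple of $4$, and suppose $a\lambda_{i-1}=0$. Then
$a\lambda_i$ is null on $\RP^{i-1}$, so it factors as $\RP^i\to S^i\to S^0$.
The unit map $\pi_i\to\pi_iKO$ is zero, as its source is finite and its target is
$\Z$. Therefore $a\lambda_i$ has image zero in $KO^0(\RP^i)$.

On the other hand, the image of $[C_2/e]$ in $\pi^0(\RP^i_+)$ is the transfer of
$1$ along $S^i\to\RP^i$. The unit map commutes with transfers, and the transfer in
$KO$-theory is the direct image of vector bundles \cite{KP}. So $[C_2/e]$ maps to
$1+L$, and $\lambda_i$ maps to $1-L$. Theorem \ref{thm:KO} now gives
$2^{\phi(i)}\mid a$, and hence $2^{\phi(i)+1}\mid g(i)$ by Lemma \ref{lem:order}.
Finally, $\phi(8t)=4t$ and $\phi(8t+4)=4t+3$.
\end{proof}

\begin{proposition}[Landweber's theorem]\label{prop:coweight}
For all $i\geq1$ we have $g(i)=2^{i-n(i)}$.
\end{proposition}

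\begin{proof}
Lemmas \ref{lem:upper} and \ref{lem:lower} and \eqref{eq:step} give three chains
of divisibilities:
\begin{gather*}
2^{4t+1}\mid g(8t)\mid g(8t+1)\mid2^{4t+1}\qquad(t\geq1),\\
2^{4t+4}\mid g(8t+4)\mid2g(8t+3)\mid4g(8t+2)\mid8g(8t+1)\mid2^{4t+4},\\
2^{4t+4}\mid g(8t+4)\mid g(8t+5)\mid g(8t+6)\mid g(8t+7)\mid2^{4t+4}.
\end{gather*}
Each chain begins and ends with the same number, so all its terms are equal. Thus
$g(8t+j)$ is $2^{4t+1}$ for $j=0$, is $2^{4t+j}$ for $1\leq j\leq4$, and is
$2^{4t+4}$ for $5\leq j\leq7$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
By Proposition \ref{prop:nil} we may identify $\pi_\star^{C_2}/\fN$ with the image
of $\deg$. This image contains the linearly independent elements
\begin{equation}\label{eq:basis}
1=(1,1),\qquad \omega_n=(2u^n,0),\qquad \rho^i=(0,r^i),\qquad
x_i:=(0,2^{i-n(i)}r^{-i}),
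\end{equation}
for $n\in\Z$ and $i\geq1$, where $x_i$ is supplied by Proposition
\ref{prop:coweight}. They span the image. In degree $(0,0)$ this is (F1), in the
other degrees $(0,-2n)$ it is Proposition \ref{prop:stem}, and in degree $(i,i)$
it is Proposition \ref{prop:coweight}. In degree $(-i,-i)$ the element $\rho^i$
generates the target of $\deg$, and in all remaining degrees the target is zero.
Since $\eta=(0,2r^{-1})$, we have $\eta^i=2^{n(i)}x_i$. The statements about
divisibility and about $\omega_0$ can now be read off from \eqref{eq:basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
For $i\in I$ we have $x_i=(0,2^{(i+1)/2}r^{-i})$, so relations (1)--(5) follow
from \eqref{eq:basis}. This gives a map to $\pi_\star^{C_2}/\fN$ from the
commutative ring $R$ which they present. Consider the monomials
\begin{equation}\label{eq:normal}
\rho^a\ (a\geq0),\quad \omega_n,\quad \eta^cx_{8t+1}\ (0\leq c\leq3),\quad
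\rho^ax_{8t+7}\ (0\leq a\leq2),\quad \eta x_{8t+7},
\end{equation}
with $n\in\Z$ and $t\geq0$. The last three types map to $x_{8t+1+c}$,
$x_{8t+7-a}$ and $x_{8t+8}$. So the list maps bijectively onto the basis
\eqref{eq:basis}, and it suffices to show that it spans $R$.

We show that each monomial lies in the span, by induction on its number of
factors. By (2) and (4), a monomial involving some $\omega_n$ is on the list, or
is zero, or is twice a shorter monomial. Now take a monomial involving no
$\omega_n$. Relations (3) and (5) preserve the number of factors, and (5) lets us
reduce the number of factors $x_i$ with $i>1$ until at most one remains.

If both $\rho$ and $\eta$ now occur, then by (1) and (4) the monomial equals
$2-\omega_0$ or twice a shorter monomial, and we are done. Otherwise, if it is not
on the list, it is the left side of one of these consequences of (3):
\begin{align*}
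\eta^cx_{8t+1}&=\eta^{c-3}\rho^3x_{8t+7}\quad(c\geq4), &
\rho^ax_{8t+7}&=\rho^{a-3}\eta^3x_{8t+1}\quad(a\geq3),\\
\eta^cx_{8t+7}&=\eta^{c-1}\rho\,x_{8t+9}\quad(c\geq2), &
\rho^ax_{8t+9}&=\rho^{a-1}\eta\,x_{8t+7}\quad(a\geq1).
\end{align*}
Each right side is on the list or involves both $\rho$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Let $x\in\fN=\ker(\deg)$ be homogeneous. By Serre's theorem, some $z=ax$ with
$a\geq1$ has $\Phi^ez=0$ and $\Phi^{C_2}z=0$. Then $[C_2/e]z=0$ by (F4), so
$2z=\rho\eta z$. By (F3), $2^Nz=(\rho\eta)^Nz=0$ for large $N$. Thus $\fN$ is
torsion, and \eqref{eq:basis} gives
$\pi_\star^{C_2}\otimes\Q\cong\Q[u^{\pm1}]\times\Q[r^{\pm1}]$.

In the ring presented in the corollary, $\rho\eta/2$ is an idempotent which fixes
$\rho$ and $\eta$ and annihilates $\omega_{\pm1}$. It splits that ring as
\[
\Q[\omega_1,\omega_{-1}]/(\omega_1\omega_{-1}-4)\ \times\
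\Q[\rho,\eta]/(\rho\eta-2),
\]
which \eqref{eq:basis} maps isomorphically to
$\Q[u^{\pm1}]\times\Q[r^{\pm1}]$.
\end{proof}

\section{Two remarks}\label{sec:remarks}

\begin{remark}[The product relations]\label{rem:five}
Relation (5) does not follow from (1)--(4). Setting $\rho$, $\eta$ and all
$\omega_n$ equal to zero in the ring presented by (1)--(4) leaves the polynomial
ring $\F_2[x_7,x_9,x_{15},\dots]$. There $x_7^2\neq0$, whereas
$x_7^2=\rho x_{15}$ in $\pi_\star^{C_2}/\fN$.
\end{remark}

\begin{remark}[What the vanishing theorem costs]
Theorem \ref{thm:vanishing} is pure algebra and involves neither projective spaces
nor group actions. For the finite modules used here, Adams's argument runs as
follows. The case $M=A(0)$, $f\leq4$ is read from the Ext chart of the mod $2$
Moore spectrum through stem $7$. Filtering by shifted copies of $A(0)$ gives the
case $f\leq4$ for every $M$ of finite type. In particular, the fourth syzygy in a
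minimal resolution of $M$ vanishes below degree $l+12$. It is again free over
$A(0)$, and induction on $f$ finishes the proof. So this one low-dimensional chart
is the only Ext computation behind the existence of all the classes $x_i$.
\end{remark}

\end{document}
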